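\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{Df}{Definition}[section]
\newtheorem{Te}[Df]{Theorem}
\newtheorem{Po}[Df]{Proposition}
\newtheorem{Cr}[Df]{Corollary}
\newtheorem{Lm}[Df]{Lemma}
\newtheorem{Cn}[Df]{Conjecture}
\newcommand{\Bdm}{\noindent{\it Proof.}\ }
\newcommand{\Edm}{\ \rule{2mm}{2mm}\medskip}
\newcommand{\Fp}{\mathbb{F}_p}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Conjugacy growth of Golod--Shafarevich groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every Golod--Shafarevich group has uniformly exponential conjugacy growth. The same holds for generalized Golod--Shafarevich groups, and torsion groups are not excluded. The proof gives a lower bound for the zeroth Hochschild homology of an algebra with few relations, by deforming the relations to non-overlapping monomials. As an application, a closed manifold whose Betti numbers modulo a prime satisfy $b_1\geq 3$ and $b_2\leq b_1^2/4$ has exponentially many closed geodesics for \emph{any} Riemannian metric. We also treat graded Golod--Shafarevich algebras in positive characteristic, and we work out an explicit torsion example.
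\end{abstract}

\tableofcontents

\section{Introduction}

The conjugacy growth function of a finitely generated group counts the conjugacy classes meeting the ball of radius $n$. It may be much smaller than the word growth function: Osin~\cite{osin} constructed groups of exponential growth with only two conjugacy classes. Guba and Sapir~\cite{gs} proposed that exponential growth should force exponential conjugacy growth for the groups which arise naturally. This has been confirmed for solvable groups~\cite{bc}, for linear groups~\cite{bclm}, and for groups with a non-degenerate hyperbolically embedded subgroup, that is, acylindrically hyperbolic groups~\cite{ho}.

Our purpose is to settle this question for Golod--Shafarevich groups. They were introduced for the class field tower problem~\cite{golsha}, the same method gave the first infinite finitely generated torsion groups~\cite{golod}, and we refer to~\cite{survey} for a survey. These groups have uniformly exponential word growth~\cite{bg}, and they are not amenable~\cite{kaz}. However, the class contains torsion groups and groups with property (T)~\cite{kac}. An infinite finitely generated torsion group is neither solvable, nor linear, nor acylindrically hyperbolic, so that none of the above theorems applies to it. To our knowledge, no exponential lower bound was known for the conjugacy growth of Golod--Shafarevich groups in general. We do not address the conjectures of~\cite{gs} on other classes of groups.

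In Section 2, we bound conjugacy growth from below by the dimension of the cocentre $HH_0(A)=A/[A,A]$ of a nilpotent quotient $A$ of the group algebra. This is the cyclic counterpart of the argument used for word growth in~\cite{bg}. The Golod--Shafarevich inequality estimates the dimension of $A$, but it says nothing about the dimension of the cocentre.

In Section 3, we prove the main tool (Theorem \ref{comparison}). Suppose that the relations of an algebra can be matched with non-overlapping monomials, each relation having order at least the length of its monomial. Then \emph{the cocentre of the algebra is at least as large as that of the monomial algebra}. The relations need not be homogeneous, and they need not have anything else in common with the monomials. Non-overlapping monomials and semicontinuity were used by Anick~\cite{anick1,anick2} for Hilbert series. The closest earlier work on cocentres is that of Etingof and Ginzburg~\cite{eg}, who studied their Hilbert series for graded noncommutative complete intersections. We make no hypothesis of this kind on the given relations.

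The Golod--Shafarevich condition does not directly provide enough non-overlapping monomials. In Section 4, we obtain them for a quotient of an open subgroup. The method of this section, namely a weighted Schreier formula followed by a contraction of the weights, is due to Ershov and Jaikin-Zapirain~\cite{kaz,ej}. We give full proofs in the numerical form that we need.

In Section 5, we deduce the following theorem. The terminology is recalled in Definitions \ref{defgrowth} and \ref{defggs}.

\begin{Te} \label{main}
Let $\Gamma$ be a finitely generated group. Assume that a subgroup of finite index of $\Gamma$ has a homomorphism with dense image into a generalized Golod--Shafarevich pro-$p$ group. Then $\Gamma$ has uniformly exponential conjugacy growth. In particular, this holds for every Golod--Shafarevich group.
\end{Te}

Under the classical form of the Golod--Shafarevich condition, the bound is explicit. Put $d=\dim H^1(\Gamma,\Fp)$ and $r=\dim H^2(\Gamma,\Fp)$, and assume that $d\geq 2$ and $r\leq d^2/4$. For any generating set, the ball of radius $n$ meets at least
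$$\frac1n\left(\frac{d+\sqrt{d^2-4r}}{2}\right)^n$$
conjugacy classes (Theorem \ref{explicit}). We draw a consequence for closed geodesics, with no genericity assumption on the metric (Corollary \ref{geodesics}).

In Section 6, we consider graded algebras satisfying the Golod--Shafarevich condition over a field of positive characteristic. A different argument shows that their cocentres grow exponentially (Theorem \ref{graded}). This covers the groups of units occurring in Golod's construction. We have not been able to prove the analogous statement for algebras in characteristic zero, and we leave it as a conjecture. In Section 7, we give a residually finite torsion group on three generators in which every ball of radius $n$ meets at least $2^n/n$ conjugacy classes.

\section{Conjugacy growth and cocentres}

In all that follows, $k$ is a field, $p$ is a prime number, algebras are associative and unital, and $\Gamma$ is a finitely generated group. Homomorphisms between pro-$p$ groups are continuous.

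\subsection{Recalling conjugacy growth}

\begin{Df} \label{defgrowth}
Let $S$ be a finite generating set of $\Gamma$. We denote by $c_{\Gamma,S}(n)$ the number of conjugacy classes of $\Gamma$ containing a product of at most $n$ elements of $S\cup S^{-1}$, and we set
$$\omega(\Gamma,S)=\liminf_{n\to\infty} c_{\Gamma,S}(n)^{1/n}.$$
The group $\Gamma$ has uniformly exponential conjugacy growth if $\inf_S\omega(\Gamma,S)>1$.
\end{Df}

The next lemma is standard.

\begin{Lm} \label{index}
Let $\Gamma'$ be a subgroup of finite index $m$ in $\Gamma$. If $\Gamma'$ has uniformly exponential conjugacy growth, then so does $\Gamma$.
\end{Lm}
\Bdm
Let $S$ generate $\Gamma$. Each coset of $\Gamma'$ has a representative of length at most $m-1$. By Schreier's lemma, the set $S'$ of the elements of $\Gamma'$ of length at most $2m-1$ generates $\Gamma'$. A conjugacy class of $\Gamma$ is a union of at most $m$ orbits under conjugation by $\Gamma'$. Therefore
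$$c_{\Gamma,S}((2m-1)n)\geq \frac1m\, c_{\Gamma',S'}(n).$$
Since $c_{\Gamma,S}$ is non-decreasing, we obtain $\omega(\Gamma,S)\geq\omega(\Gamma',S')^{1/(2m-1)}$.
\Edm

\subsection{The cocentre}

For a $k$-algebra $A$, let $[A,A]$ be the linear span of the commutators $ab-ba$. The \emph{cocentre} of $A$ is the vector space $A_\natural=A/[A,A]$.

\begin{Lm} \label{span}
Let $A=k\oplus J$ be a $k$-algebra, where $J$ is an ideal such that $J^{n+1}=0$. Assume that there is a homomorphism $\Gamma\to 1+J$ whose image spans $A$. For any finite generating set $S$ of $\Gamma$, we have
$$c_{\Gamma,S}(n)\geq\dim A_\natural .$$
\end{Lm}
\Bdm
The homomorphism extends to a surjection $k\Gamma\to A$ sending the augmentation ideal $\mathfrak a$ into $J$. Modulo $\mathfrak a^2$, the ideal $\mathfrak a$ is spanned by the elements $s-1$ with $s\in S$. Hence $k\Gamma/\mathfrak a^{n+1}$ is spanned by the products of at most $n$ such elements. It follows that the image of the ball of radius $n$ spans $A$, and so it spans $A_\natural$. Two conjugate elements of $\Gamma$ have the same image in $A_\natural$.
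\Edm

\section{Comparison with monomial algebras}

Throughout this section, $X$ is a finite alphabet. We denote by $|w|$ the length of a word $w$, and by $\mathfrak m$ the maximal ideal of the algebra $k\langle\langle X\rangle\rangle$ of noncommutative power series. The \emph{order} of a series is the least length of a word occurring in it. The order of $0$ is infinite.

\subsection{Non-overlapping words}

A \emph{necklace} is a class of words under cyclic rotation. The empty word is allowed.

\begin{Df}
A set $M$ of non-empty words is non-overlapping if, in any word, two distinct occurrences of elements of $M$ have no position in common. A word is reduced if it contains no occurrence of an element of $M$. A necklace is reduced if all the words belonging to it are reduced. We denote by $N_M(n)$ the number of reduced necklaces of length at most $n$.
\end{Df}

We will only use the following classical examples.

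\begin{Lm} \label{code}
Let $X_a$, $X_b$, $X_c$ be disjoint subsets of $X$. Let $M$ be any set of words of the form $awb$, where $a\in X_a$, $b\in X_b$, and $w$ is a possibly empty word on $X_c$. Then $M$ is non-overlapping, and for any $n\geq 1$,
$$N_M(n)\geq \frac1n\,(|X|-|X_b|)^n.$$
\end{Lm}
\Bdm
Consider two occurrences having a position in common. One of them starts inside the other, with a letter of $X_a$, so they start at the same position. Both end at the next letter belonging to $X_b$, so they coincide. Any necklace with no letter in $X_b$ is reduced, and a necklace of length $n$ consists of at most $n$ words.
\Edm

Let $M$ be non-overlapping. Cutting a word $w$ at all the occurrences of elements of $M$, we obtain a factorization
\begin{equation} \label{fact}
w=u_0m_1u_1\cdots m_lu_l, \qquad l\geq 0,\quad m_i\in M,\quad u_i \hbox{ reduced}.
\end{equation}
In any factorization of this form, the $m_i$ are the only occurrences of elements of $M$. Indeed, another occurrence would be disjoint from all of them, hence contained in some $u_i$. Thus the factorization (\ref{fact}) is unique. We say that $w$ is a \emph{block word} if $l\geq 1$ and $u_0$ is empty, and the words $m_iu_i$ are then called the \emph{blocks} of $w$.

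\begin{Lm} \label{blocks}
Let $M$ be non-overlapping. If two block words belong to the same necklace, one of them is obtained from the other by a cyclic permutation of the blocks.
\end{Lm}
\Bdm
Write the two words as $w=vv'$ and $w'=v'v$, where $v'$ is not empty. The factorization (\ref{fact}) of $ww=vw'v'$ consists of the blocks of $w$, repeated twice. Since $w'$ begins with an element of $M$, the factor $w'$ of $ww$ starts at the beginning of a block. Therefore $v$ and $v'$ are products of blocks of $w$, and we conclude by the uniqueness of (\ref{fact}).
\Edm

\subsection{The comparison theorem}

\begin{Te} \label{comparison}
Let $k$ be any field and let $M$ be a non-overlapping set of words on $X$. For each $m\in M$, let $f_m\in k\langle\langle X\rangle\rangle$ be a series of order at least $|m|$. For $n\geq 0$, let $A$ be the quotient of $k\langle\langle X\rangle\rangle$ by the ideal generated by $\mathfrak m^{n+1}$ and the series $f_m$. Then
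$$\dim A_\natural\geq N_M(n).$$
Equality holds if $f_m=m$ for every $m\in M$.
\end{Te}
\Bdm
Set $T=k\langle\langle X\rangle\rangle/\mathfrak m^{n+1}$. The words of length at most $n$ form a basis of $T$, and the necklaces of length at most $n$ form a basis of $T_\natural$. Since $afb$ and $fba$ have the same class in $T_\natural$, the space $A_\natural$ is the quotient of $T_\natural$ by the span of the classes of
\begin{equation} \label{columns}
f_m w, \qquad m\in M,\quad |m|+|w|\leq n.
\end{equation}
If $f_m=m$ for every $m$, these classes are exactly the non-reduced necklaces, which gives the last assertion. In general, we have to prove that the rank of the family (\ref{columns}) in $T_\natural$ is at most the number $N'$ of non-reduced necklaces of length at most $n$.

Let $s$ be an indeterminate, $K=k(s)$ and $T_K=K\otimes_k T$. Put
$$g_m=m+sf_m\in T_K .$$
The classes of the elements $s^{-1}g_mw=(f_m+s^{-1}m)w$ form a matrix with entries in $k[s^{-1}]$. Its value at $s^{-1}=0$ is the matrix of the family (\ref{columns}), and the rank cannot increase under specialization. So it suffices to show that the image $E$ of $\sum_m g_mT_K$ in $(T_K)_\natural$ has dimension at most $N'$ over $K$.

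For any word $w$ factorized as in (\ref{fact}), define
$$\hat w=u_0\,g_{m_1}u_1\cdots g_{m_l}u_l\in T_K.$$
The assumption on the orders shows that $\hat w=0$ if $|w|>n$. For $|w|\leq n$, the coordinates of $\hat w$ are polynomials in $s$, and $\hat w$ takes the value $w$ at $s=0$. The determinant of these coordinates is therefore a polynomial with constant term $1$. Thus \emph{the elements $\hat w$ with $|w|\leq n$ form a basis of $T_K$}.

By the uniqueness of (\ref{fact}), we have $g_m\hat w=\widehat{mw}$, and $mw$ is a block word. Hence $E$ is spanned by the classes of the elements $\hat w$, where $w$ runs over the block words of length at most $n$. If $v$ and $v'$ are products of blocks, then $\widehat{vv'}=\hat v\,\widehat{v'}$ and $\widehat{v'v}=\widehat{v'}\,\hat v$ have the same class in $(T_K)_\natural$. By Lemma \ref{blocks}, the class of $\hat w$ only depends on the necklace of the block word $w$. This necklace is not reduced, so that $\dim_K E\leq N'$.
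\Edm

\subsection{Consequences for pro-$p$ groups}

Let $F$ be the free pro-$p$ group on $X$. Recall that the Magnus embedding $x\mapsto 1+u_x$ identifies the completed group algebra $\Fp[[F]]$ with the algebra of noncommutative power series in the variables $u_x$~\cite{serre}. For $f\in F$, we denote by $\nu(f)$ the order of $f-1$. One has $\nu(f)\geq 2$ if and only if $f$ belongs to the Frattini subgroup of $F$.

\begin{Po} \label{group}
Let $Q$ be a pro-$p$ group with a presentation $\langle X\mid R\rangle$. Let $M$ be a non-overlapping set of words on $X$, and assume that there is an injection $r\mapsto m_r$ from $R$ to $M$ such that $\nu(r)\geq|m_r|$ for any $r$. If $\Gamma$ has a homomorphism with dense image into $Q$, then
$$c_{\Gamma,S}(n)\geq N_M(n)$$
for any finite generating set $S$ of $\Gamma$ and any $n\geq 0$.
\end{Po}
\Bdm
Identify the letter $x$ with $u_x$. Put $f_{m_r}=r-1$, and $f_m=0$ for the other elements of $M$. Let $A=\Fp\oplus J$ be the finite algebra of Theorem \ref{comparison}. The Magnus embedding induces a homomorphism $Q\to 1+J$. Its image contains the elements $1+u_x$, so it spans $A$. By density, $\Gamma$ has the same image as $Q$. We conclude from Lemma \ref{span} and Theorem \ref{comparison}.
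\Edm

\section{Open subgroups of Golod--Shafarevich groups}

\subsection{Weighted presentations}

Let $F$ be the free pro-$p$ group on a finite set $X$, and choose a positive integer $D(x)$ for each $x\in X$. We give $u_x$ the degree $D(x)$. For $f\in F$, we define $D(f)$ as the least degree of a monomial occurring in $f-1$. With the convention $[f,g]=f^{-1}g^{-1}fg$, we have
$$D(fg)\geq\min(D(f),D(g)),\qquad D(f^{-1})=D(f),\qquad D([f,g])\geq D(f)+D(g).$$
Substitution in power series gives the following property.
\begin{itemize}
\item[$(*)$] If $\phi:F\to F'$ is a homomorphism to a free pro-$p$ group with degree function $D'$, and if $D'(\phi(x))\geq D(x)$ for any $x\in X$, then $D'(\phi(f))\geq D(f)$ for any $f\in F$.
\end{itemize}
For a countable family $Y$ of elements of $F$ and $0<t<1$, set $H_Y(t)=\sum_{y\in Y}t^{D(y)}$.

\begin{Df} \label{defggs}
A weighted presentation of a pro-$p$ group $G$ is a triple $(X,D,R)$, where $\langle X\mid R\rangle$ is a presentation of $G$ with $X$ finite and $R$ countable, and $D$ is as above. We set
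$$\Delta(t)=H_X(t)-H_R(t)-1.$$
The group $G$ is generalized Golod--Shafarevich if it has a weighted presentation such that $\Delta(\tau)>0$ for some $\tau\in(0,1)$. It is Golod--Shafarevich if moreover $D(x)=1$ for any $x\in X$. A finitely generated abstract group is said to be (generalized) Golod--Shafarevich if its pro-$p$ completion is so for some $p$.
\end{Df}

Real degrees are allowed in~\cite{survey}. This defines the same class of groups, since the degrees of the generators may be increased slightly to rational numbers and then rescaled.

The presentations that we use need not be minimal. Order $X$ so that $D$ is non-decreasing. Let $L\subseteq\Fp^X$ be the span of the images of the relators in the Frattini quotient $\Fp^X$ of $F$. A generator is a \emph{pivot} if it is the position of the first non-zero coordinate of some vector of $L$. We denote by $X_\circ$ the set of the generators which are not pivots.

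\begin{Lm} \label{pivots}
Let $(X,D,R)$ be a weighted presentation.

(i) We have $H_{X_\circ}(t)\geq 1+\Delta(t)$ for $0<t<1$.

(ii) For each $x\in X_\circ$, there is a homomorphism $\chi_x:F\to\Fp$ vanishing on $R$, such that $\chi_x(x)=1$, $\chi_x(y)=0$ for any other $y\in X_\circ$, and $\chi_x(y)=0$ for any $y\in X$ with $D(y)>D(x)$.
\end{Lm}
\Bdm
The number of pivots of degree at most $j$ is the dimension of the projection of $L$ to the coordinates of degree at most $j$. The $y$-coordinate of a relator $r$ is the coefficient of $u_y$ in $r-1$, so the relators of degree greater than $j$ project to zero. Hence there are at most as many pivots as relators of degree at most $j$. Multiplying by $(1-t)t^j$ and summing over $j$, we obtain $H_{X\setminus X_\circ}(t)\leq H_R(t)$, which proves (i).

In reduced echelon form, $L$ has a basis of vectors $e_y+\sum c_{yx}e_x$ indexed by the pivots $y$, where $x$ runs over the elements of $X_\circ$ coming after $y$. For (ii), it suffices to set $\chi_x(y)=-c_{yx}$ for the pivots $y$ coming before $x$, and $\chi_x(y)=0$ for the other pivots.
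\Edm

\subsection{Subgroups of index $p$}

The following lemma is a form of the weighted Schreier formula of~\cite{kaz,ej}.

\begin{Lm} \label{schreier}
Let $(X,D,R)$ be a weighted presentation of $G$. Let $x\in X_\circ$, $\delta=D(x)$, and $\pi(t)=1+t^\delta+\cdots+t^{(p-1)\delta}$. Then $G$ has an open subgroup of index $p$ with a weighted presentation $(X',D',R')$ such that, for $0<t<1$,
$$H_{X'}(t)-1=\pi(t)(H_X(t)-1),\qquad H_{R'}(t)\leq\pi(t)H_R(t).$$
\end{Lm}
\Bdm
Let $F'$ be the kernel of $\chi=\chi_x$. It contains $R$, so its image in $G$ has index $p$. Replace each generator $y\neq x$ by $yx^{-\chi(y)}$, with the same degree, the exponent $\chi(y)$ being taken in $\{0,\ldots,p-1\}$. Only generators of degree at most $\delta$ are changed. Applying $(*)$ in both directions, we see that the function $D$ on $F$ is not changed. So we may assume that $\chi(y)=0$ for any $y\neq x$.

For $f\in F$, put $f_0=f$ and $f_{i+1}=[f_i,x]$. Since $x^{-1}f_ix=f_if_{i+1}$, an induction on $i$ shows that
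\begin{equation} \label{same}
\langle f_0,\ldots,f_i\rangle=\langle f,\,x^{-1}fx,\ldots,x^{-i}fx^i\rangle .
\end{equation}
By Schreier's theorem, $F'$ is free on $x^p$ and the conjugates $x^{-i}yx^i$, for $y\in X\setminus\{x\}$ and $0\leq i<p$. By (\ref{same}), the family
$$X'=\{x^p\}\cup\{y_i : y\in X\setminus\{x\},\ 0\leq i<p\}$$
generates $F'$. It has the same number of elements, so it is a basis. Set $D'(x^p)=p\delta$ and $D'(y_i)=D(y)+i\delta$. Then $H_{X'}(t)=t^{p\delta}+\pi(t)(H_X(t)-t^\delta)$, which gives the first formula.

Let us check that $D'=D$ on $F'$. The components of lowest degree of $x^p-1$ and $y_i-1$ are $u_x^p$ and the iterated commutator $[\ldots[u_y,u_x],\ldots,u_x]$, where $u_x$ appears $i$ times. Their degrees are $D'(x^p)$ and $D'(y_i)$. For a lexicographic order in which $u_x$ is the smallest letter, their greatest monomials are $u_x^p$ and $u_yu_x^i$. A word is a product of such monomials in at most one way, as one sees by dividing by $p$ the lengths of its maximal runs of $u_x$. Hence these components freely generate a free associative algebra. So if $f\in F'$ and $f\neq1$, the component of $f-1$ of lowest $D'$-degree gives, after substitution, a non-zero polynomial of the same $D$-degree, while all the other terms have greater degree. Thus $D'(f)=D(f)$.

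The normal closure of $R$ in $F$ is the normal closure in $F'$ of the elements $x^{-i}rx^i$, for $r\in R$ and $0\leq i<p$. By (\ref{same}), it is also the normal closure in $F'$ of the family $R'$ formed by the elements $r_i$. Since $D'(r_i)=D(r_i)\geq D(r)+i\delta$, the second formula follows.
\Edm

\subsection{Quotients with few relations}

\begin{Po} \label{few}
Let $G$ be a generalized Golod--Shafarevich pro-$p$ group. Some open subgroup of $G$ maps onto a pro-$p$ group $Q$ having a presentation with $d\geq 8$ generators, in which any relator $r$ satisfies $\nu(r)\geq 2$ and, for any $j\geq 2$, at most $(d/4)^j$ relators satisfy $\nu(r)=j$.
\end{Po}
\Bdm
Let $(X,D,R)$ be a weighted presentation of $G$ such that $\varepsilon=\Delta(\tau)>0$. Since $\Delta$ is continuous on $(0,\tau]$, we may fix $\sigma\in(0,\tau)$ with $\Delta(\sigma)>0$. Put $h=H_X(\tau)$, so that $h>1$ and $h>H_R(\tau)$.

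We construct open subgroups $G=G_0\supset G_1\supset\cdots$ with weighted presentations $(X^i,D^i,R^i)$, by applying Lemma \ref{schreier} at each step to an element of $X^i_\circ$ of \emph{least} degree $\delta_i$. Let $\pi_i$ be the corresponding polynomial, $\Pi_i=\pi_0\cdots\pi_{i-1}$ and $P_i=\Pi_i(\tau)$. We have
\begin{equation} \label{product}
H_{X^i}(t)-1=\Pi_i(t)(H_X(t)-1),\qquad H_{R^i}(t)\leq\Pi_i(t)H_R(t).
\end{equation}
Together with Lemma \ref{pivots}, these formulas give
\begin{equation} \label{bounds}
H_{X^i_\circ}(\sigma)>1,\qquad \varepsilon P_i\leq H_{X^i_\circ}(\tau)\leq hP_i,\qquad H_{R^i}(\tau)\leq hP_i.
\end{equation}
In particular $X^i_\circ$ is never empty, so the construction does not stop.

We first show that $P_i$ tends to infinity. The elements of $X^i_\circ$ have degree at least $\delta_i$, hence
\begin{equation} \label{least}
(\tau/\sigma)^{\delta_i}\leq H_{X^i_\circ}(\tau)/H_{X^i_\circ}(\sigma)\leq hP_i .
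\end{equation}
If the increasing sequence $P_i$ were bounded, the sequence $\delta_i$ would be bounded as well. This is impossible, because $P_{i+1}\geq(1+\tau^{\delta_i})P_i$.

Next, we find many generators of the same degree. Denoting derivatives by dots, we have
$$\frac{\tau\dot\pi_l(\tau)}{\pi_l(\tau)}\leq(p-1)\delta_l\Big(1-\frac1{\pi_l(\tau)}\Big)\leq(p-1)\delta_l\log\pi_l(\tau).$$
By (\ref{least}), $\delta_l\leq\log(hP_i)/\log(\tau/\sigma)$ for any $l<i$. Summing over $l$, we obtain $\tau\dot\Pi_i(\tau)=O(P_i\log^2P_i)$. Differentiating the first formula of (\ref{product}), we find a constant $C$ such that, for large $i$,
$$\sum_{x\in X^i}D^i(x)\,\tau^{D^i(x)}\leq CP_i\log^2P_i.$$
Put $B_i=2C\varepsilon^{-1}\log^2P_i$. The generators of degree greater than $B_i$ contribute at most $\varepsilon P_i/2$ to $H_{X^i}(\tau)$. By (\ref{bounds}), there is a positive integer $\delta\leq B_i$ such that the set $Y$ of the elements of $X^i_\circ$ of degree $\delta$ satisfies
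$$|Y|\,\tau^\delta\geq\frac{\varepsilon P_i}{2B_i}.$$
Write $d=|Y|$ and $w=d\tau^\delta$. Since $P_i$ tends to infinity, we may now fix $i$ so large that
\begin{equation} \label{large}
w\geq 8,\qquad w^2\geq 16\,hP_i .
\end{equation}
Note that $d\geq w\geq 8$.

It remains to define $Q$. Let $F_Y$ be the free pro-$p$ group on $Y$. Using the homomorphisms $\chi_x$ of Lemma \ref{pivots} for the presentation $(X^i,D^i,R^i)$, define a homomorphism $\phi$ from the free pro-$p$ group on $X^i$ to $F_Y$ by
$$\phi(z)=\prod_{x\in Y}x^{\chi_x(z)},\qquad z\in X^i .$$
The product is taken in a fixed order, with exponents in $\{0,\ldots,p-1\}$. We have $\phi(x)=x$ for $x\in Y$, so $G_i$ maps onto $Q=\langle Y\mid\phi(R^i)\rangle$, where trivial relators are discarded. For $r\in R^i$, the coordinates of $\phi(r)$ in the Frattini quotient of $F_Y$ are the numbers $\chi_x(r)=0$. Hence $\nu(\phi(r))\geq 2$.

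Moreover, $\phi(z)=1$ whenever $D^i(z)>\delta$. Applying $(*)$ to the degree function $\delta\nu$ on $F_Y$, we get $\delta\,\nu(\phi(r))\geq D^i(r)$. So the number $n_j$ of the relators $r\in R^i$ with $\nu(\phi(r))=j$ satisfies $n_j\tau^{j\delta}\leq H_{R^i}(\tau)\leq hP_i$. For any $j\geq2$, we conclude from (\ref{large}) that
$$n_j\leq hP_i\Big(\frac dw\Big)^j\leq hP_i\Big(\frac4w\Big)^2\Big(\frac d4\Big)^j\leq\Big(\frac d4\Big)^j.\Edm$$

\section{Application to conjugacy growth and closed geodesics}

\subsection{Proof of Theorem \ref{main}}

By Lemma \ref{index}, we may assume that $\Gamma$ itself has a homomorphism with dense image into a generalized Golod--Shafarevich pro-$p$ group $G$. Let $G'$ be the open subgroup and $Q$ be the quotient given by Proposition \ref{few}. The inverse image $\Gamma'$ of $G'$ has finite index in $\Gamma$. Its image is dense in $G'$, hence also in $Q$.

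Choose three disjoint sets $X_a$, $X_b$, $X_c$ of generators of $Q$, each of them having $\lfloor d/3\rfloor$ elements. Since $d\geq 8$, we have $\lfloor d/3\rfloor\geq d/4$. Let $M$ be the set of all the words described in Lemma \ref{code}. For any $j\geq2$, it contains at least $(d/4)^j$ words of length $j$. Therefore the relators of $Q$ can be injected into $M$ as required in Proposition \ref{group}. For any finite generating set $S'$ of $\Gamma'$ and any $n\geq 1$, we obtain
$$c_{\Gamma',S'}(n)\geq N_M(n)\geq\frac1n\Big(\frac{2d}3\Big)^n .$$
Thus $\Gamma'$ has uniformly exponential conjugacy growth, and so does $\Gamma$ by Lemma \ref{index}.\Edm

\subsection{An explicit bound}

Under the classical condition on the numbers of generators and relations, there is no need to pass to a subgroup.

\begin{Te} \label{explicit}
Let $\Gamma$ be a finitely generated group, $d=\dim H^1(\Gamma,\Fp)$ and $r=\dim H^2(\Gamma,\Fp)$. Assume that $d\geq2$ and $r\leq d^2/4$, and let $\alpha\geq\beta\geq0$ be the roots of $z^2-dz+r$. For any finite generating set $S$ of $\Gamma$ and any $n\geq1$, we have
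$$c_{\Gamma,S}(n)\geq\frac{\alpha^n+\beta^n}{n}.$$
\end{Te}
\Bdm
Let $G$ be the pro-$p$ completion of $\Gamma$. We have $H^1(G,\Fp)=H^1(\Gamma,\Fp)$. The map $H^2(G,\Fp)\to H^2(\Gamma,\Fp)$ is injective: an extension of $G$ by $\Fp$ is a pro-$p$ group, so that a splitting over $\Gamma$ extends to $G$. Hence $G$ has a presentation with a set $X$ of $d$ generators and at most $r$ relators, all of them in the Frattini subgroup~\cite[I.4.2, I.4.3]{serre}.

Split $X$ into two sets $X_a$ and $X_b$ having $\lceil d/2\rceil$ and $\lfloor d/2\rfloor$ elements. Since $r\leq\lfloor d^2/4\rfloor=|X_a||X_b|$, we may choose a set $M$ of $r$ words $ab$, with $a\in X_a$ and $b\in X_b$. By Lemma \ref{code} and Proposition \ref{group}, we have $c_{\Gamma,S}(n)\geq N_M(n)$.

Let $U$ be the $d\times d$ matrix whose entries are all equal to $1$, and let $E$ be the matrix whose $(a,b)$ entry is $1$ if $ab\in M$ and $0$ otherwise. The number of words belonging to reduced necklaces of length $n$ is $\mathrm{tr}\,(U-E)^n$. Since $E^2=0$ and $U$ has rank one,
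$$\det(1-t(U-E))=1-t\,\mathrm{tr}\big((1-tE)U\big)=1-dt+rt^2.$$
Therefore $\mathrm{tr}\,(U-E)^n=\alpha^n+\beta^n$, and $N_M(n)\geq(\alpha^n+\beta^n)/n$.
\Edm

Since $\alpha\geq d/2$, the bound is exponential as soon as $d\geq3$, including in the limit case $r=d^2/4$. The constant $1/4$ cannot be increased, because Wisliceny~\cite{wis} constructed finite $p$-groups for which $d$ tends to infinity and $r/d^2$ tends to $1/4$.

\subsection{Closed geodesics}

\begin{Cr} \label{geodesics}
Let $Z$ be a closed connected manifold. Assume that either (i) or (ii) holds.

(i) The group $\pi_1(Z)$ satisfies the hypothesis of Theorem \ref{main}.

(ii) For some prime $p$, we have $b_1(Z;\Fp)\geq3$ and $b_2(Z;\Fp)\leq b_1(Z;\Fp)^2/4$.

\noindent For any Riemannian metric on $Z$, there is $\lambda>1$ such that the number of geometrically distinct closed geodesics of length at most $\ell$ is at least $\lambda^\ell$ for all large $\ell$.
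\end{Cr}
\Bdm
The group $\Gamma=\pi_1(Z)$ has exponential conjugacy growth. In case (i), this is Theorem \ref{main}. In case (ii), it follows from Theorem \ref{explicit}, since $H^1(\Gamma,\Fp)=H^1(Z;\Fp)$ and $H^2(\Gamma,\Fp)$ embeds into $H^2(Z;\Fp)$.

The rest of the argument is classical. Represent the elements of a finite generating set $S$ by loops of length at most $\ell_1$, and let $\ell_0>0$ be a lower bound for the lengths of the closed geodesics. Each non-trivial class counted by $c_{\Gamma,S}(n)$ contains a closed geodesic of length at most $n\ell_1$. The iterates of a given prime closed geodesic and of its reverse account for at most $2n\ell_1/\ell_0$ of them. So there are at least $(c_{\Gamma,S}(n)-1)\,\ell_0/(2n\ell_1)$ geometrically distinct closed geodesics of length at most $n\ell_1$.
\Edm

\section{Graded algebras in positive characteristic}

Section 4 has no evident analogue for an algebra whose relations do not come from a group. For graded algebras in positive characteristic, a direct argument is available.

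Throughout this section, $V$ is a $k$-vector space of finite dimension $d$, and $A=T(V)/I$, where the ideal $I$ is generated by $r_j$ homogeneous elements of degree $j$ for each $j\geq2$. We set $a_n=\dim A_n$, with $a_n=0$ for $n<0$, and
$$\Phi(t)=1-dt+\sum_{j\geq2}r_jt^j .$$
We assume that \emph{$\Phi(\tau)<0$ for some $\tau\in(0,1)$}, and we denote by $\rho\in(0,\tau)$ the least positive zero of $\Phi$. Since $\Phi$ is convex, its derivative at $\rho$ is negative. Therefore
$$\kappa=-\rho\,\dot\Phi(\rho)=1-\sum_{j\geq2}(j-1)r_j\rho^j>0 .$$

\subsection{Relations placed on a circle}

Let $\gamma$ be the automorphism of $V^{\otimes n}$ moving the first tensor factor to the end. For $n\geq1$, put
$$C_n=V^{\otimes n}\Big/\sum_{i=0}^{n-1}\gamma^i(I_n).$$
The commutators of degree $n$ span $(1-\gamma)V^{\otimes n}$, so that
\begin{equation} \label{coinv}
(A_\natural)_n=C_n/(1-\gamma)C_n .
\end{equation}
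The induction in the next proof is a familiar way of using the Golod--Shafarevich inequality. The dimension count is in the spirit of the quantum Lov\'asz local lemma~\cite{aks}.

\begin{Lm} \label{circle}
Over any field, $a_n\geq a_{n-1}/\rho$ and $\dim C_n\geq\kappa a_n$ for any $n\geq1$.
\end{Lm}
\Bdm
The Golod--Shafarevich inequality~\cite{golsha} reads $a_n\geq da_{n-1}-\sum_jr_ja_{n-j}$. If the first assertion holds in degrees less than $n$, then $a_{n-j}\leq\rho^{j-1}a_{n-1}$. Hence
$$a_n\geq a_{n-1}\Big(d-\sum_jr_j\rho^{j-1}\Big)=a_{n-1}/\rho .$$

The space $\sum_i\gamma^i(I_n)$ is spanned by the elements $\gamma^i(fv)$, where $0\leq i<n$, $f$ is a defining relation of some degree $j\leq n$, and $v\in V^{\otimes(n-j)}$. If $i=0$ or $i\geq j$, such an element belongs to $I_n$. If $0<i<j$, write $f=\sum f'f''$ with $f'$ of degree $i$. Then $\gamma^i(fv)=\sum f''vf'$, and the class of this element in $A_n$ only depends on the class of $v$ in $A_{n-j}$. Consequently,
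$$\dim C_n\geq a_n-\sum_j(j-1)r_ja_{n-j}\geq a_n\Big(1-\sum_j(j-1)r_j\rho^j\Big)=\kappa a_n.\Edm$$

\subsection{The cocentre and Golod's groups}

\begin{Te} \label{graded}
Let $A$ be as above, and assume that $k$ has characteristic $p$. If $n$ is a power of $p$, then
$$\dim(A_\natural)_n\geq\frac{\kappa\,a_n}{n}\geq\frac{\kappa}{n\rho^n}.$$
\end{Te}
\Bdm
We have $(1-\gamma)^n=1-\gamma^n=0$, so the Jordan blocks of $1-\gamma$ on $C_n$ have size at most $n$. The cokernel of $1-\gamma$ has therefore dimension at least $(\dim C_n)/n$. We conclude from (\ref{coinv}) and Lemma \ref{circle}.
\Edm

\begin{Cr} \label{golodgroups}
Let $A$ be as above, and assume that $k$ has characteristic $p$. Let $x_1,\ldots,x_d$ be a basis of $V$, and let $\Gamma$ be the group generated by $1+x_1,\ldots,1+x_d$ in the completion of $A$. Then $\omega(\Gamma,S)\geq\rho^{-1/p}>1$ for any finite generating set $S$ of $\Gamma$.
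\end{Cr}
\Bdm
Given $n\geq1$, let $m$ be the largest power of $p$ not exceeding $n$, so that $m>n/p$. The image of $\Gamma$ spans $A/A_{>m}$. By Lemma \ref{span} and Theorem \ref{graded},
$$c_{\Gamma,S}(n)\geq c_{\Gamma,S}(m)\geq\frac{\kappa}{m\rho^m}\geq\frac{\kappa}{n}\,\rho^{-n/p}.\Edm$$

When the augmentation ideal of $A$ is nil, $\Gamma$ is an infinite torsion group of the kind constructed by Golod~\cite{golod}.

In characteristic zero, Lemma \ref{circle} still holds, but we do not know how to show that the eigenvalue $1$ of $\gamma$ has a large multiplicity. Theorem \ref{comparison} gives exponential growth of $A_\natural$ over any field under a stronger assumption, for instance if $d\geq8$ and $r_j\leq(d/4)^j$ for any $j$. We expect that no such assumption is necessary.

\begin{Cn}
Let $A$ be as above, over a field of characteristic zero. Then
$$\limsup_{n\to\infty}\big(\dim(A_\natural)_n\big)^{1/n}\geq\rho^{-1}.$$
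\end{Cn}

\section{A torsion example}

Fix a prime $p$. Let $g_1,g_2,\ldots$ be an enumeration of the non-trivial elements of the abstract free group on $x$, $y$, $z$. Consider the pro-$p$ group
$$Q=\langle x,y,z\mid g_1^{\,p},\ g_2^{\,p^2},\ g_3^{\,p^3},\ \ldots\rangle ,$$
and let $\Gamma$ be the abstract subgroup of $Q$ generated by $x$, $y$ and $z$.

\begin{Po}
The group $\Gamma$ is residually finite, and the order of any element of $\Gamma$ is a power of $p$. For any finite generating set $S$ of $\Gamma$ and any $n\geq1$, we have
$$c_{\Gamma,S}(n)\geq 2^n/n .$$
\end{Po}
\Bdm
The first assertion is clear from the construction. In the Magnus algebra, we have $g_i^{\,p^i}-1=(g_i-1)^{p^i}$, so that $\nu(g_i^{\,p^i})\geq p^i$. Associate to the $i$-th relator the word
$$m_i=x\,y^{\,p^i-2}\,z ,$$
of length $p^i$. Lemma \ref{code}, applied to $X_a=\{x\}$, $X_b=\{z\}$ and $X_c=\{y\}$, shows that these words form a non-overlapping set $M$ with $N_M(n)\geq2^n/n$. Since $\Gamma$ is dense in $Q$, the result follows from Proposition \ref{group}.
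\Edm

The necklaces counted in this proof are the necklaces on $x$ and $y$. The proof does not show that they represent distinct conjugacy classes of $\Gamma$, and in general they do not, since $x$ has finite order. Theorem \ref{comparison} compares dimensions only, and this is why it applies to arbitrary relators.

\end{document}
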